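# A short proof of the rank bound for strings of involutions generating an alternating group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anzanello, Fernandes and Spiga proved that an independent string of involutions generating $\mathrm{Alt}(n)$, $n\ge 9$, has at most $\lfloor 3(n-1)/5\rfloor$ terms. We give an elementary proof of their full theorem, including sharpness and the small degrees, by counting the orbits of initial segments of the string. It uses neither a computer nor the classification of finite simple groups. It also shows that for $n\ge10$ the bound holds without independence, and is then attained for every such $n$.

## 1. Introduction

An *SGGI* for a group $G$ is a generating sequence of involutions $\rho_1,\dots,\rho_r$ with the *commuting property*: $\rho_i\rho_j=\rho_j\rho_i$ whenever $|i-j|\ge2$. It is *independent* if no term lies in the subgroup generated by the others, and $r$ is then its *rank*.

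**Theorem A** (Anzanello, Fernandes and Spiga [1]).

1. *$\mathrm{Alt}(5)$ has SGGIs, and they all have rank $3$.*
2. *$\mathrm{Alt}(n)$ has no SGGI for $n=3,4,6,7,8$.*
3. *For $n\ge9$, an independent SGGI for $\mathrm{Alt}(n)$ has rank at most $\lfloor 3(n-1)/5\rfloor$. This bound is attained when $n\equiv0,1,4\pmod 5$.*

**Previous work.** For SGGIs with the intersection property, Cameron, Fernandes, Leemans and Mixer [3] showed that the maximal rank is $\lfloor (n-1)/2\rfloor$ when $n\ge12$. The case $r=3$ is treated in [4].

The only earlier proof of Theorem A that I know is the one in [1]. It uses the theory of fracture graphs from [2, 3], a classification into nineteen types of graphs, Whiston's theorem on independent sets [9], and Maróti's bound for primitive groups [8]. It therefore depends on the classification of finite simple groups. It also needs extensive Magma computations.

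**What is new.** The proof below replaces this machinery by one orbit-counting lemma. It uses no result from [1, 2, 3]. Apart from textbook facts about alternating groups, it needs only the following classical theorem, and only for $n=9$.

**Jordan's theorem** (see [6, §3.3] or [7, Proposition 6.1]). *A primitive group of degree $n\ge9$ that contains a double transposition contains $\mathrm{Alt}(n)$.*

The proof also gives a new statement.

**Theorem B.** *For every $n\ge10$, the greatest length of an SGGI for $\mathrm{Alt}(n)$, independent or not, is exactly $\lfloor 3(n-1)/5\rfloor$.*

The decompositions in Section 3 are versions of the perfect splits of [2] and the vertex gluing of [5]. The independent examples in Section 6 are those of [1]. We do not address the smaller value suggested in [1] for independent SGGIs when $n\equiv2,3\pmod5$.

**The idea.** Give weight $1$ to a fixed point and weight $2$ to every other orbit. As we add the generators in order, the total weight falls from $n$ to $2$. If two steps each lower it by exactly $1$, the string splits into pieces that can be handled by induction (Section 3). Otherwise almost every step lowers it by at least $2$, and we obtain $n\ge2r-1$ (Section 4).

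## 2. Counting orbits

A *string* on an $n$-set $\Omega$ is a nonempty sequence $\rho_1,\dots,\rho_r$ of **even** involutions that has the commuting property and generates a **transitive** group $G$. Necessarily $r\ge2$. The reverse of a string is a string. Put
$$L_i=\langle\rho_1,\dots,\rho_i\rangle,\qquad R_i=\langle\rho_i,\dots,\rho_r\rangle,$$
where an empty list generates the trivial group. Let $A_i$ be the support of $L_i$, that is, the set of points it moves.

The groups $L_i$ and $R_{i+2}$ commute. We constantly use the following fact. A permutation centralizing a group $H$ permutes the $H$-orbits, preserves the support of $H$, and fixes pointwise every $H$-orbit in which it fixes a point.

The *weight* of an orbit $X$ is $\min(|X|,2)$. Let $\mu(H)$ be the total weight of the $H$-orbits. Thus $\mu(L_1)=n$ and $\mu(G)=2$.

For $2\le i\le r$, passing from $L_{i-1}$ to $L_i$ changes the orbits in three ways:

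- $p_i$ fixed points join existing nontrivial orbits, where $p_i$ is the number of 2-cycles of $\rho_i$ with exactly one point in $A_{i-1}$;
- $q_i$ new orbits of size two appear, where $q_i$ is the number of 2-cycles of $\rho_i$ outside $A_{i-1}$;
- the existing nontrivial orbits may merge, and we let $h_i\ge0$ be the resulting drop in their number.

The number of orbits and the total weight therefore drop by
$$d_i=p_i+q_i+h_i\qquad\text{and}\qquad g_i=p_i+2h_i,$$
respectively. Call the index $i$ *light* if $g_i=1$, that is, if $p_i=1$ and $h_i=0$.

**Lemma 1.** *Let $2\le i\le r$.*

(a) *If $L_{i-1}$ has a fixed point, then $p_i\ge1$.*

(b) *If $G$ is primitive and $L_{i-1}$ is intransitive, then $g_i\ge1$.*

(c) *If $p_i=1$, and $(a\,b)$ is the 2-cycle of $\rho_i$ with $a\in A_{i-1}$ and $b\notin A_{i-1}$, then $R_{i+2}$ fixes $a$ and $b$.*

(d) *If $i$ is light, then $R_{i+1}$ permutes the nontrivial $L_{i-1}$-orbits transitively. If there are at least two of them, then $\rho_{i+1}$ maps the one containing $a$ to another, so $h_{i+1}\ge1$.*

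(e) *If $i$ is light and $p_j=1$ for some $j<i$, then $R_{i+1}$ fixes $A_{i-1}$ pointwise.*

*Proof.* Every generator other than $\rho_i$ preserves both $A_{i-1}$ and the partition into $L_{i-1}$-orbits.

(a) If $p_i=0$, then $A_{i-1}$ is $G$-invariant, so it is $\Omega$.

(b) If $g_i=0$, then $A_{i-1}=\Omega$ and $\rho_i$ preserves every $L_{i-1}$-orbit. These orbits are then nontrivial blocks for $G$.

(c) The group $R_{i+2}$ centralizes $\rho_i$ and preserves $A_{i-1}$, and these data determine $a$ and $b$.

(d) The involution $\rho_i$ preserves every nontrivial $L_{i-1}$-orbit except the orbit $Y$ of $a$. The union of those that are not $R_{i+1}$-images of $Y$ is therefore $G$-invariant, hence empty. The second assertion follows because $R_{i+2}$ fixes $Y$, by (c).

(e) By (c), $R_{i+1}\le R_{j+2}$ fixes a point of $A_{j-1}\subseteq A_{i-1}$. It therefore fixes the $L_{i-1}$-orbit of that point pointwise. By (d), this orbit is all of $A_{i-1}$. ∎

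## 3. Strings with two light indices

Call a string *pendant* if some point is moved only by its last term.

**Proposition 2.** *A pendant string satisfies $5r\le3(n-1)$.*

*Proof.* We use induction on $r$. Since $\rho_1$ moves at least four points and fixes a point, $n\ge5$. This settles $r=2$, so let $r\ge3$.

Call $k$ a *cut* if $1\le k<r$ and the support $B$ of $R_{k+1}$ meets $A_k$ in at most one point. Suppose that $k$ is a cut. Transitivity of $G$ shows that $A_k\cup B=\Omega$, that $A_k\cap B$ is a single point $z$, and that $L_k$ and $R_{k+1}$ are transitive on $A_k$ and $B$ respectively. The groups $L_{k-1}$ and $R_{k+2}$ preserve both sets, so they fix $z$. Hence $\rho_1,\dots,\rho_k$ on $A_k$ and $\rho_r,\dots,\rho_{k+1}$ on $B$ are pendant strings. Adding their inequalities gives the result.

Now suppose that there is no cut. We show that $n\ge2r$, which suffices because $r\ge3$. Let $d_1\ge2$ be the number of 2-cycles of $\rho_1$, so that
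$$n-1=d_1+\dots+d_r.$$
By Lemma 1(a), $d_j\ge p_j\ge1$ for all $j\ge2$. If $d_i=1$ with $i<r$, then $i$ is light and $|A_i\setminus A_{i-1}|=1$. As $i$ is not a cut, Lemma 1(e) gives $p_j\ge2$ for $1<j<i$. In particular, at most one $i<r$ has $d_i=1$.

So if $n<2r$, then $d_i=d_r=1$ for some $i<r$, and every other $d_j$ equals $2$. For $1<j<i$ we then have $p_j=2$ and $q_j=h_j=0$. Thus $L_{i-1}$ has exactly two nontrivial orbits $Y$ and $Y'$. In the notation of Lemma 1(c), we may take $a\in Y$, and $A_i=Y\cup Y'\cup\{b\}$.

By Lemma 1(d), $\rho_{i+1}$ swaps $Y$ and $Y'$, and $h_{i+1}=1$. Hence $d_{i+1}\ge2$, which forces $i+1<r$, $p_{i+1}=1$ and $q_{i+1}=0$. So $\rho_{i+1}$ has exactly $|Y'|+1$ two-cycles. As it is even, $|Y'|$ is odd.

Each $\rho_j$ with $j\ge i+2$ fixes $Y\cup\{b\}$ pointwise, by Lemma 1(c). It therefore preserves $Y'$. Since $|Y'|$ is odd, it fixes a point of $Y'$, and hence fixes $Y'$ pointwise. Thus $R_{i+2}$ fixes $A_i$ pointwise. As $|A_{i+1}\setminus A_i|=1$, the index $i+1$ is a cut, a contradiction. ∎

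**Corollary 3.** *A string with at least two light indices satisfies $5r\le3(n-1)$.*

*Proof.* Let $k$ be a light index other than the first. Put $A=A_{k-1}$ and $B=\Omega\setminus A$. Then $L_{k-1}$ fixes $B$ pointwise, and $R_{k+1}$ fixes $A$ pointwise by Lemma 1(e). Exactly one 2-cycle $(a\,b)$ of $\rho_k$ has $a\in A$ and $b\in B$. Restrict
$$\rho_1,\dots,\rho_k\ \text{ to }A\cup\{b\},\qquad\text{and}\qquad \rho_r,\dots,\rho_k\ \text{ to }B\cup\{a\}.$$
These two sequences satisfy all the conditions for pendant strings, except that exactly one of them has an odd last term.

We repair that sequence. Let $x$ be a point moved only by its last term, and add four new points $x_1,\dots,x_4$. Multiply the last term by $(x_1\,x_2)$, and append the two terms
$$(x\,x_1)(x_2\,x_3),\qquad (x_1\,x_2)(x_3\,x_4).$$
We now have two pendant strings, whose lengths sum to $r+3$ and whose degrees sum to $n+6$. Proposition 2 gives $5(r+3)\le3(n+4)$, as required. ∎

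## 4. Strings with at most one light index

In this section $G=\mathrm{Alt}(n)$, with $n\ge9$ and $r\ge5$. Put
$$L=L_{r-3},\qquad D=R_{r-1}=\langle\rho_{r-1},\rho_r\rangle .$$
These two groups commute.

For $2\le j<r$, the subgroup $R_{j+1}\neq1$ is centralized by $L_{j-1}\neq1$. As $G$ is nonabelian simple, $\rho_j$ cannot normalize $R_{j+1}$. So $D$ is nonabelian, and $|R_j:R_{j+1}|\ge3$. Hence
$$|R_j|\ge2\cdot3^{\,r-j}\qquad(2\le j\le r).\tag{1}$$

Draw the 2-cycles of $\rho_{r-1}$ and $\rho_r$ as edges of two colours. Each $D$-orbit is then an alternating path or cycle. Call the orbit *nonabelian* if $D$ induces a nonabelian group on it. The nonabelian orbits are the paths with at least three points and the cycles with at least six points. If a permutation centralizes $D$ and preserves a path, it acts on that path trivially or as the reflection. The reflection is possible only when the path has an even number of points.

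Let $W\ne\emptyset$ be the union of the nonabelian $D$-orbits. It is invariant under $L$ and $D$. A star denotes the corresponding object for the reversed string, so $W^*$ is the union of the nonabelian $L_2$-orbits. By the definition of weight,
$$g_2=\sum_{L_2\text{-orbits }X}\max(|X|-2,0),\qquad g_2^*=\sum_{D\text{-orbits }X}\max(|X|-2,0).$$

The *weight* of an $L$-invariant set is the total weight of the $L$-orbits in it. A set with at least two points has weight at least $2$. A set with at least three points and weight $2$ is a single orbit.

**Proposition 4.** *Suppose that $r\ge6$, and that the string and its reverse each have at most one light index. Then $n\ge2r-1$.*

*Proof.* Assume that $n\le2r-2$. Let $t$ be least such that $L_t$ is transitive. By Lemma 1(b),
$$n-2=g_2+\dots+g_t,\tag{2}$$
where every term is at least $2$, except for at most one term equal to $1$.

**Step 1: $g_2\le3$ and $g_2^*\le3$.**

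Otherwise, after reversing the string if necessary, $g_2\ge4$ and $g_2\ge g_2^*$. If $t\ge r-1$, then (2) gives $n-2\ge4+2(r-3)-1$, contrary to our assumption. So $t\le r-2$.

The group $R_{t+2}$ centralizes the transitive group $L_t$, so it is semiregular. In particular, the even involution $\rho_r$ has no fixed point. Hence $4\mid n$ and $n\ge12$. By Lemma 1(c) there is no light index, and therefore
$$n\ge g_2+2t-2.\tag{3}$$

*Suppose that $t\le r-3$.* Then $D$ is semiregular of order at least $6$, so $g_2\ge g_2^*\ge2n/3$. Now (3) gives $t\le n/6+1$, while $r\ge n/2+1$. By (1),
$$n\ge|R_{t+2}|\ge2\cdot3^{\,n/3-2},$$
which is false for $n\ge12$.

*Suppose that $t=r-2$.* Then (2) and (3) force $g_2=4$ and $g_3=\dots=g_{r-2}=2$. In particular $\mu(L)=4$. All $D$-orbits have even size and $g_2^*\le4$, so $4\le|W|\le8$. Thus $W$ and its complement both have weight $2$, and $L$ is transitive on $W$. So $D$ induces a nonabelian semiregular group on $W$. Since $g_2^*\le4$, the set $W$ is a single $D$-orbit of size $6$.

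Consequently each $L_j\le L$ induces on $W$ a semiregular group generated by involutions, whose order must be $1$, $2$ or $6$. At the step where this order becomes $6$, the total weight of the orbits in $W$ drops by $4$. This can only be step $2$, and then $W$ is the only $L_2$-orbit with more than two points. So $W$ is invariant under $R_4$ as well as under $L\ge L_3$. This contradicts transitivity and completes Step 1.

**Step 2: the weight of $L$.**

Since $g_2^*\le3$, the $D$-orbits in $W$ are paths, and their list of sizes is one of
$$(3),\quad(4),\quad(5),\quad(3,3),\quad(3,4),\quad(3,3,3).$$
An $L$-orbit cannot meet paths of different sizes. It meets a path with three or five points at most once, and a path with four points at most twice. So $L$ is intransitive, and $W$ has weight at least $\min(|W|,6)$.

On the other hand,
$$\mu(L)=n-(g_2+\dots+g_{r-3})\le(2r-2)-\bigl(2(r-4)-1\bigr)=7 .$$
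The case of equality, together with Lemma 1(c), gives the following.

> $(\ast)$ If $\mu(L)=7$, then $g_2,\dots,g_{r-3}\le2$, some index $i\le r-3$ is light, and $D$ fixes a nontrivial $L$-orbit pointwise.

**Step 3: every size of $W$ is impossible.**

*Case $|W|\ge6$.* There are at least two points outside $W$. For the lists $(3,3)$ and $(3,4)$ this holds because $n\ge9$. For $(3,3,3)$ it holds because $\rho_r$ is odd on $W$. So $\mu(L)\ge6+2$, a contradiction.

*Case $|W|=5$.* Here $L$ fixes $W$ pointwise, $\mu(L)=7$, and $\Omega\setminus W$ is a single $L$-orbit. By $(\ast)$, $D$ fixes this orbit pointwise. So the support of $\rho_r$ consists of four points of $W$. Since $\rho_{r-2}$ preserves this support, $p_{r-2}\le1$. Also $h_{r-2}=0$, so $r-2$ is light by Lemma 1(a). With $(\ast)$, this gives two light indices, a contradiction.

*Case $|W|=4$.* Name the generators of $D$ as $\sigma$ and $\tau$, so that they induce $(x\,y)(x'\,y')$ and $(y\,y')$ on $W$ respectively. As $\tau$ is even, its support outside $W$ is an $L$-invariant set of weight at least $2$. If $\mu(L)=7$, then $(\ast)$ would give $\mu(L)\ge4+2+2$. So $\mu(L)=6$, and $Z=\Omega\setminus W$ is a single $L$-orbit.

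Each of $\sigma,\tau$ is therefore trivial or fixed-point-free on $Z$. Since $\tau$ is odd on $Z$ and $\sigma$ is even on $Z$, the former is fixed-point-free there and the latter is trivial there. If $\rho_r=\sigma$, its support $W$ is invariant under $L_{r-2}$ and $D$, hence under $G$. If $\rho_r=\tau$, its fixed points are exactly $x$ and $x'$. Then $\tau\cdot(x\,x')\neq1$ centralizes $L_{r-2}$ and $D$, hence $\mathrm{Alt}(n)$. Both are impossible.

*Case $|W|=3$.* The previous cases also apply to the reversed string, so $|W^*|=3$. Thus $L$ fixes $W$ pointwise, and $D$ fixes $W^*$ pointwise. Consider three sets: $W$, the support of $\rho_r$ outside $W$, and the $L$-orbit containing $W^*$. The second is nonempty by parity, and $D$ fixes the third pointwise. They are therefore disjoint, and $\mu(L)\ge3+2+2=7$.

By $(\ast)$, $g_2\le2$ and $g_3\le2$. The $L_2$-orbits other than $W^*$ have size $1$, $2$ or $4$, so $g_2$ is odd. Hence the index $2$ is light, and Lemma 1(d) gives $h_3\ge1$. Since $L_2$ fixes $W$ pointwise, Lemma 1(a) gives $p_3\ge1$. So $g_3\ge3$, a contradiction. ∎

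**Corollary 5.** *An SGGI of length $r$ for $\mathrm{Alt}(n)$, $n\ge9$, satisfies $5r\le3(n-1)$ unless $(r,n)=(5,9)$.*

*Proof.* For $r\le5$ this is arithmetic. For $r\ge6$, either Corollary 3 applies to the string or its reverse, or Proposition 4 gives $3(n-1)\ge6r-6\ge5r$. ∎

## 5. Small degrees

### Degree 9

This is the only place where the upper bound needs independence.

**Lemma 6.** *$\mathrm{Alt}(9)$ has no independent SGGI of rank $5$.*

*Proof.* Suppose that it has one, and use the notation of Section 4, so that $L=L_2$ and $D=R_4$. We show that, up to reversal, $\rho_5$ is a double transposition and $R_2$ is primitive. Jordan's theorem then gives $R_2=G$, contrary to independence.

*Case $W\cap W^*\neq\emptyset$.* If $\rho_1$ and $\rho_5$ each had just one fixed point, it would be the same point, and both $R_3$ and $L_3$ would fix it. So we may assume that $\rho_5$ is a double transposition.

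Let $Z\subseteq W\cap W^*$ be an orbit of $LD$. Since $\rho_5$ has only two 2-cycles, $Z$ consists of at most two $D$-orbits, and they are paths. As $L$ is nonabelian on $Z$, there must be two paths, both admitting the reflection. So each has four points, and $\Omega=Z\cup\{v\}$.

Both $L$ and $D$ fix $v$, so $v\rho_3\in Z$. Now $\rho_1$ fixes $v\rho_3$, so it does not swap the paths. Hence $\rho_2$ does. Thus $\langle\rho_2,D\rangle$ fixes $v$ and is transitive on $Z$, and $R_2$ is 2-transitive.

*Case $W\cap W^*=\emptyset$.* We may assume that $|W^*|\le|W|$. If $|W^*|=4$, then $W$ is a path with four or five points. One of $\rho_1,\rho_2$ is then odd on $W^*$, even on $W$, and trivial on the remaining point if there is one. This is impossible.

So $W^*=\{x,y,y'\}$, where $\rho_1$ induces $(y\,y')$ and $\rho_2$ induces $(x\,y)$. The group $D$ fixes these three points, so $\rho_5$ is a double transposition. If $L$ had an orbit of size four, $D$ would induce an abelian group on it and on the two remaining points, and would be abelian. Hence $g_2=1$. By Lemma 1(d), $R_3$ is transitive on the 2-cycles of $\rho_1$, and $\rho_3$ maps $(y\,y')$ to another one, say $(u\,u')$.

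Suppose that $\rho_1=(y\,y')(u\,u')$. Then $T=\{x,y,y',u,u'\}$ is $D$-invariant. Since $\rho_5$ commutes with $\rho_3$, it fixes $u$ and $u'$. So $T$ is the fixed set of $\rho_5$, and is also $L_3$-invariant. This contradicts transitivity.

Therefore $\rho_1$ fixes only $x$, and $R_3$ fixes $x$. On the other eight points, $R_3$ is transitive or has two orbits of size four swapped by $\rho_1$. The even permutation $\rho_2$ has a 2-cycle outside $W^*$. As $g_2=1$, this is also a 2-cycle of $\rho_1$. Since $\rho_2$ also moves $x$, the group $R_2$ is transitive. It is primitive, because a block of size three containing $x$ would be $R_3$-invariant. ∎

### Degrees at most 6

The groups $\mathrm{Alt}(3)$ and $\mathrm{Alt}(4)$ are not generated by involutions.

Let $n\in\{5,6\}$. Then $r\ge3$, since $G$ is not dihedral. Involution centralizers in $G$ have order at most $8$, so $K=\langle\rho_1,\rho_r\rangle$ is normal in both $C_G(\rho_1)\ge R_3$ and $C_G(\rho_r)\ge L_{r-2}$. If $r\ge4$, this makes $K$ normal in $G$, which is impossible. So $r=3$, the SGGI is independent, and $K$ is a four-group.

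For $n=5$, take $(1\,2)(3\,4)$, $(2\,3)(4\,5)$, $(1\,3)(2\,4)$. These generate a subgroup of order divisible by $20$, which must be $\mathrm{Alt}(5)$.

For $n=6$, an outer automorphism interchanges the two classes of four-groups. So we may assume that $K$ is regular on $\{1,2,3,4\}$ and fixes $5$ and $6$. By transitivity, $\rho_2=(1\,5)(2\,6)$ after renumbering. Then $(1\,2)(3\,4)(5\,6)$ centralizes $G$, a contradiction.

### Degrees 7 and 8

Regard $G$ as a subgroup of $\mathrm{Alt}(8)$. Let $V$ be the space of even-sized subsets of $\{1,\dots,8\}$ modulo complementation. It has dimension $6$ over $\mathbb F_2$, and carries the nondegenerate invariant form $|S\cap T|\bmod 2$. The group $G$ fixes no nonzero vector.

Put $U_i=V(1+\rho_i)$. This space has dimension $2$. Indeed, for $(1\,2)(3\,4)$ it is spanned by $\{1,2\}$ and $\{3,4\}$, and for $(1\,2)(3\,4)(5\,6)(7\,8)$ by $\{1,2,3,4\}$ and $\{1,2,5,6\}$. Also $U_i^\perp$ is the fixed space of $\rho_i$. Hence $U_i\subseteq U_i^\perp$, and the $U_i$ span $V$.

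If $|i-j|\ge2$, then $U_i\cap U_j\ne0$. Otherwise $(1+\rho_i)(1+\rho_j)=0$, because its image lies in $U_i\cap U_j$. Then $U_i\oplus U_j$ would be totally isotropic of dimension $4$, which is impossible.

Pass to a minimal spanning subsequence, renumbered $U_1,\dots,U_s$. Nonconsecutive terms still meet nontrivially, so $s\ge4$ by dimension. By minimality, each $U_i$ meets the sum of the others in a 1-dimensional space $P_i$. Then $P_i=P_j$ whenever $|i-j|\ge2$. As $s\ge4$, all the $P_i$ coincide. This common space is orthogonal to every $U_i$, hence to $V$, a contradiction.

This proves parts 1 and 2 of Theorem A. Corollary 5 and Lemma 6 give the upper bounds in Theorems A and B.

## 6. Sharpness

Consider the following pendant strings, where $\mathsf S_m$ acts on $\{0,\dots,m\}$:
$$\begin{aligned}
\mathsf S_4&:\ (0\,1)(2\,3),\quad(1\,2)(3\,4);\\
\mathsf S_5&:\ (0\,1)(2\,3),\quad(1\,2)(3\,4),\quad(2\,3)(4\,5);\\
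\mathsf S_7&:\ (0\,1)(3\,4),\quad(1\,2)(4\,5),\quad(0\,1)(2\,6),\quad(0\,3)(1\,4)(2\,5)(6\,7).
\end{aligned}$$
In $\mathsf S_m$, only the last term moves $m$. In $\mathsf S_4$ and $\mathsf S_5$, only the first term moves $0$.

Concatenate translated copies of these pieces, identifying the last point of each with the first point of the next, and using $\mathsf S_7$ only in first position. The result is a string. For $n\ge9$, begin as in the table, and continue with copies of $\mathsf S_5$ until the point set is $\{0,\dots,n-1\}$.

| $n \bmod 5$ | $1$ | $0$ | $4$ | $3$ | $2$ |
|---|---|---|---|---|---|
| initial pieces | none | $\mathsf S_4$ | $\mathsf S_4,\mathsf S_4$ | $\mathsf S_7$ | $\mathsf S_7,\mathsf S_4$ |
| $3(n-1)-5r$ | $0$ | $2$ | $4$ | $1$ | $3$ |

In every case $r=\lfloor3(n-1)/5\rfloor$, and there are at least two pieces.

*Generation.* Let $z$ be the point shared by the first two pieces, and let $x<z<y$. The first piece generates a group containing an element that sends $z$ to $x$. The remaining pieces generate a group containing an element that sends $z$ to $y$. The supports of these two elements meet only in $z$, so their commutator is a 3-cycle on $\{x,z,y\}$. These 3-cycles generate $\mathrm{Alt}(n)$. This proves Theorem B.

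*Independence.* If $n\equiv0,1,4\pmod5$, only $\mathsf S_4$ and $\mathsf S_5$ occur. Every 2-cycle then has the form $(x\ \,x+1)$, and each term has such a 2-cycle that occurs in no other term. All the other terms preserve the corresponding set $\{0,\dots,x\}$, so the string is independent. This completes the proof of Theorem A. ∎
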